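\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\isom}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\cHom}{\mathop{\mathcal{H}om}\nolimits}
\DeclareMathOperator{\Db}{\mathfrak{Db}}
\newcommand{\Dbm}{\Db^{\mathrm{mod}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
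\DeclareMathOperator{\reel}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title{Mellin residues and the Hermitian dual of vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabbah's theorem that Kashiwara's Hermitian duality for regular holonomic $\mathcal{D}$-modules commutes with nearby and vanishing cycles. All the isomorphisms are explicit residues.
\end{abstract}
\maketitle

\section*{Introduction}
M.~Kashiwara proved in \cite{Kashiwara86} that taking distribution solutions is a duality on regular holonomic $\cD$-modules. C.~Sabbah then proved in \cite[Theorem 3.8]{Sabbah02} that this duality commutes with nearby and vanishing cycles, compatibly with the maps $N$, $\can$ and $\Var$. We derive the whole of this statement (Theorem \ref{th:main}) from Kashiwara's theorem and the basic properties of the $V$-filtration.

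The proof rests on two observations. First, the pairing on nearby cycles is known to be a residue of an integral against $|t|^{2s}$. The pairing on vanishing cycles is obtained in the same way from $(|t|^{2s}-1)/s$, and the compatibilities then come from one integration by parts. Second, by symmetry, nondegeneracy only requires that each section of $V$-order $\alpha$ produce a pole at $s=\alpha$. This is immediate for a section killed by $t$, and the general case reduces directly to that one. No limits over Jordan blocks, asymptotic expansions or Fourier transforms are needed. The comparison with earlier proofs is made in \S\ref{sec:earlier}.

\section{Hermitian duality and the $V$-filtration}

\subsection{Notation}
For a complex manifold $Y$, let $\ov Y$ be the conjugate manifold and $\Mod_{hr}(\cD_Y)$ the category of regular holonomic left $\cD_Y$-modules. Distributions are taken to act on compactly supported $C^\infty$ densities. They form a sheaf $\Db_Y=\Db_{\ov Y}$, with commuting left actions of $\cD_Y$ and $\cD_{\ov Y}$.

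Throughout, $Z$ is a complex manifold, $X=Z\times\CC$, and $t$ is the coordinate on $\CC$. We identify $Z$ with $\{t=0\}$ and put
\[
\theta=-\partial_tt,\qquad \ov\theta=-\partial_{\ov t}\ov t.
\]
The sheaf $\Dbm_X$ of distributions with moderate growth along $Z$ is the quotient of $\Db_X$ by the distributions supported on $Z$. It is equal to $\Db_X[1/\ov t]$, and $t$, $\ov t$ and $|t|^{2a}$ ($a\in\CC$) act bijectively on it (see \cite[Chap.~VII]{Malgrange66}).

\subsection{The Hermitian duality functor}
For a $\cD_Y$-module $\cM$, consider the $\cD_{\ov Y}$-module $C_Y\cM=\cHom_{\cD_Y}(\cM,\Db_Y)$. The following result is already needed in order to state Theorem \ref{th:main}.

\begin{theorem}[{\cite{Kashiwara86}, \cite[Chap.~VII]{Bjork93}}]\label{th:K}
The functor $C_Y$ is an exact contravariant functor from $\Mod_{hr}(\cD_Y)$ to $\Mod_{hr}(\cD_{\ov Y})$. For $\cM$ regular holonomic, the evaluation map $\cM\to C_{\ov Y}C_Y\cM$ is an isomorphism.
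\end{theorem}

In particular, since $C_Y\cM$ is coherent, for each germ $m\neq0$ of $\cM$ there is a germ $\mu$ of $C_Y\cM$ such that $\mu(m)\neq0$. On $X$, since $\cM$ is coherent and $\ov t$ commutes with $\cD_X$, we also have
\begin{equation}\label{eq:loc}
\cHom_{\cD_X}(\cM,\Dbm_X)=(C_X\cM)[1/\ov t].
\end{equation}

\subsection{Review on the $V$-filtration}\label{subsec:V}
We follow the conventions of \cite{Sabbah02}. Thus $\CC$ is ordered lexicographically by $(\reel\alpha,|\imag\alpha|,\imag\alpha)$, and $\alpha<0$ means $\reel\alpha<0$. The filtration $V_\bullet\cD_X$ gives degree $-1$ to $t$, degree $1$ to $\partial_t$ and degree $0$ to $\cD_Z$.

A regular holonomic $\cD_X$-module $\cM$ has an exhaustive increasing filtration by coherent $V_0\cD_X$-modules $V_\alpha\cM$. Locally its jumps lie in finitely many classes modulo $\ZZ$, and it has the following properties (see \cite{M-S}).
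\begin{enumerate}[({V}1)]
\item
A germ $m$ lies in $V_\alpha\cM$ if and only if it satisfies a \emph{Bernstein relation} $b(\theta)m=tQm$, where $Q\in V_0\cD_X$ and $b$ is a nonzero polynomial with roots $\leq\alpha$. The operators $t$ and $\partial_t$ shift the filtration by $-1$ and $1$.
\item
The $\cD_Z$-module $\gr^V_\alpha\cM=V_\alpha\cM/V_{<\alpha}\cM$ is regular holonomic, and $N=\theta-\alpha$ is locally nilpotent on it.
\item
For $\alpha<0$, the map $t:V_\alpha\cM\to V_{\alpha-1}\cM$ is bijective.
\end{enumerate}
The moderate nearby and vanishing cycles of $\cM$ are
\[
\psi_\lambda\cM=\gr^V_\alpha\cM\quad(\lambda=e^{2i\pi\alpha},\ -1\leq\alpha<0),\qquad \phi_1\cM=\gr_0^V\cM,
\]
with the maps $\can=-\partial_t:\psi_1\cM\to\phi_1\cM$ and $\Var=t:\phi_1\cM\to\psi_1\cM$. We use the same notation on $\ov X$, with $\ov t$ in place of $t$.

\subsection{An auxiliary module}\label{subsec:P}
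Let $\cM$ be regular holonomic and let $\alpha<0$. Let $e$ be a symbol standing for $t^{\alpha+1}$, so that $\cM[t^{-1}]e$ is a regular holonomic $\cD_X$-module in which
\begin{equation}\label{eq:twist}
t\partial_t(me)=\bigl((\alpha-\theta)m\bigr)e.
\end{equation}
By (V3), $V_\alpha\cM$ embeds in $\cM[t^{-1}]$. Put
\[
\cL=(V_\alpha\cM)e\subset\cM[t^{-1}]e,\qquad \cP=\cD_X\otimes_{V_0\cD_X}\cL.
\]
A tensor product of this kind is the usual way to construct the dual localization (see \cite[Chap.~11]{MHM}). We prove the properties that we need.

\begin{lemma}\label{lem:P}
\mbox{}
\begin{enumerate}
\item
The map $\cL\to\cP$ is injective. If a germ $\ell$ of $\cL$ is not in $t\cL$, then the germ $\partial_t\ell$ of $\cP$ is not in $\cL$.
\item
The module $\cP$ is regular holonomic, $\cP[t^{-1}]=\cM[t^{-1}]e$, and $\cL\subset V_{<0}\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geq1$, left multiplication by $\partial_t^k$ identifies the right $V_0\cD_X$-modules $V_0\cD_X/tV_0\cD_X$ and $V_k\cD_X/V_{k-1}\cD_X$. Their $\Tor_1$ with $\cL$ is the kernel of $t$ on $\cL$, which is zero. Hence the sheaves $\cP_k=V_k\cD_X\otimes_{V_0\cD_X}\cL$ form an exhaustive filtration of $\cP$, with
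\[
\cP_0=\cL,\qquad \partial_t^k:\cL/t\cL\isom\cP_k/\cP_{k-1}\quad(k\geq1).
\]
This proves (1). As $t^k\cP_k\subset\cL$, we also get $\cP[t^{-1}]=\cL[t^{-1}]=\cM[t^{-1}]e$. Moreover each $\cP_k/\cP_0$ is regular holonomic over $\cD_Z$, because $\cL/t\cL\simeq V_\alpha\cM/V_{\alpha-1}\cM$ is.

The module $\cP$ is coherent, so the map $\cP\to\cM[t^{-1}]e$ has a regular holonomic image and a coherent kernel $\cT$ supported on $Z$. By Kashiwara's equivalence, $\cT$ is the direct image of the coherent $\cD_Z$-module $\cT_0=\ker(t:\cT\to\cT)$. Locally $\cT_0$ lies in some $\cP_k$, and $\cT_0\cap\cP_0=0$, so $\cT_0$ embeds in $\cP_k/\cP_0$. Therefore $\cT_0$, $\cT$ and $\cP$ are regular holonomic.

Finally, a Bernstein relation for $m\in V_\alpha\cM$ with polynomial $b(s)$ gives one for $me$, valid in $\cL$, with polynomial $b(s+\alpha+1)$. The roots of the latter have real part $\leq-1$, so $\cL\subset V_{<0}\cP$.
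\end{proof}

\section{Two Mellin transforms}

\subsection{Definition and functional equations}
We work with germs at a point $x\in Z$. Represent a germ $u$ of $\Db_X$ by a distribution of finite order $p$ on $\Omega\times\Delta$, where $\Omega$ is a coordinate neighbourhood of $x$ and $\Delta$ is a disc around $0$. Choose $\chi\in C_c^\infty(\Delta)$ equal to $1$ near $0$, and let $d\sigma$ be the Lebesgue measure on $\CC$ divided by $\pi$. Integration in the variable $t$ defines two holomorphic functions on $\{2\reel s>p\}$ with values in $\Db(\Omega)$:
\[
J_u(s)=\int|t|^{2s}\,u\,\chi\,d\sigma,\qquad
K_u(s)=\int\frac{|t|^{2s}-1}{s}\,u\,\chi\,d\sigma.
\]
Write $F\equiv G$ if, after shrinking $\Omega$, the difference $F-G$ extends to an entire function. Both kernels are entire in $s$ when $t\neq0$. Hence $J_u$ and $K_u$ are independent of the choices up to $\equiv$, and derivatives of $\chi$ can be ignored when integrating by parts. From
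\[
t\partial_t\frac{|t|^{2s}-1}{s}=|t|^{2s},\qquad
\partial_t\frac{|t|^{2s}-1}{s}=\ov t\,|t|^{2(s-1)},
\]
and the same formulas with $t$ and $\ov t$ exchanged, we obtain
\begin{gather}
K_{\theta u}\equiv K_{\ov\theta u}\equiv J_u\equiv sK_u,\qquad
J_{\theta u}\equiv J_{\ov\theta u}\equiv sJ_u,\label{eq:theta}\\
K_{-\partial_tu}(s)\equiv J_{\ov tu}(s-1),\qquad
K_{-\partial_{\ov t}u}(s)\equiv J_{tu}(s-1).\label{eq:canvar}
\end{gather}
Both transforms commute with $\cD_Z$ and $\cD_{\ov Z}$. The first one vanishes on distributions supported on $Z$. It is therefore defined on $\Dbm_X$, where it satisfies
\begin{equation}\label{eq:shift}
J_{|t|^{2a}u}(s)=J_u(s+a).
\end{equation}

\subsection{Meromorphic continuation}
The next lemma is Bernstein's classical argument \cite{Bernstein72}; a version for $J_u$ is in \cite[\S4.2]{Sabbah02}. We say that a meromorphic function with values in $\Db(\Omega)$ \emph{has a pole} at $\alpha$ if its polar part at $\alpha$ has a nonzero germ at $x$. The order of a pole is understood in the same way.

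\begin{lemma}\label{lem:poles}
Assume that $u$ satisfies a Bernstein relation, on $X$ or on $\ov X$, with roots $\leq\beta$. Then $J_u$ and $K_u$ extend meromorphically to $\CC$, and their poles are $\leq\beta$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $b(\theta)u=tQu$ on $\Omega\times\Delta$. Put $b_k(s)=b(s)b(s+1)\cdots b(s+k-1)$. Since $(\theta+1)t=t\theta$ and $[\theta,V_0\cD_X]\subset tV_0\cD_X$, induction on $k$ gives $b_k(\theta)u=t^kQ_ku$, with $Q_k$ a section of $V_0\cD_X$ on $\Omega\times\Delta$. Write $t^kQ_k$ as a finite sum $\sum\theta^j\partial_z^I\,t^kg_{j,I}$, where $z$ denotes the coordinates on $\Omega$ and the $g_{j,I}$ are holomorphic functions. By \eqref{eq:theta},
\[
b_k(s)K_u(s)\equiv\sum s^j\,\partial_z^IK_{t^kg_{j,I}u}(s).
\]
Each $g_{j,I}u$ has order $\leq p$. On $\{2\reel s>p-k\}$, the function $t^k(|t|^{2s}-1)/s$ is holomorphic in $s$ with values in $C^p(\Delta)$. The right-hand side is thus holomorphic on this half-plane. As $k$ is arbitrary and the roots of $b_k$ are $\leq\beta$, the result follows for $K_u$, and then for $J_u\equiv sK_u$.
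\end{proof}

\section{Hermitian duality and nearby/vanishing cycles}

\subsection{The residue pairings}
Let $\cM$ be a regular holonomic $\cD_X$-module, and let $m$ and $\mu$ be germs of $\cM$ and $C_X\cM$. The distribution $\mu(m)$ satisfies the Bernstein relations of both $m$ and $\mu$. For $m\in V_\alpha\cM$ and $\mu\in V_\alpha C_X\cM$, we may therefore put
\begin{equation}\label{eq:pairing}
\langle m,\mu\rangle_\alpha=
\begin{cases}
\res_{s=\alpha}J_{\mu(m)}(s)&\text{if }-1\leq\alpha<0,\\
\res_{s=0}K_{\mu(m)}(s)&\text{if }\alpha=0.
\end{cases}
\end{equation}
These residues do not depend on any choice, so they define pairings of sheaves with values in $\Db_Z$, linear over $\cD_Z$ and $\cD_{\ov Z}$. By Lemma \ref{lem:poles}, they vanish if $m$ or $\mu$ lies in $V_{<\alpha}$. Thus $\mu\mapsto\langle\,\cdot\,,\mu\rangle_\alpha$ is a $\cD_{\ov Z}$-linear morphism $\gr^V_\alpha C_X\cM\to C_Z\gr^V_\alpha\cM$, and it is functorial in $\cM$. We denote it by $c^\psi_{X,\lambda}$ if $\alpha<0$ and by $c^\phi_{X,1}$ if $\alpha=0$.

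\begin{theorem}[Sabbah]\label{th:main}
The morphisms
\[
c^\psi_{X,\lambda}:\psi_\lambda\circ C_X\longrightarrow C_Z\circ\psi_\lambda\quad(\lambda\in\CC^*),\qquad
c^\phi_{X,1}:\phi_1\circ C_X\longrightarrow C_Z\circ\phi_1
\]
are isomorphisms of functors from $\Mod_{hr}(\cD_X)$ to $\Mod_{hr}(\cD_{\ov Z})$. If $c_X$ denotes any one of them, then
\begin{enumerate}[\upshape(a)]
\item
$c_X=C_Z\circ c_{\ov X}\circ C_X$, under the biduality of Theorem~\ref{th:K};
\item
$c_X\circ N=C_Z(N)\circ c_X$;
\item
$c^\phi_{X,1}\circ\can=C_Z(\Var)\circ c^\psi_{X,1}$ and $c^\psi_{X,1}\circ\Var=C_Z(\can)\circ c^\phi_{X,1}$.
\end{enumerate}
\end{theorem}

The essential point is the following converse to Lemma \ref{lem:poles}, which is proved in \S\ref{subsec:proof}.

\begin{proposition}\label{prop:pole}
Let $\alpha\leq0$, and let $m$ be a germ of $V_\alpha\cM$ which is not in $V_{<\alpha}\cM$. Then there is a germ $\mu$ of $C_X\cM$ such that $K_{\mu(m)}$ has a pole at $\alpha$.
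\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Taking residues in \eqref{eq:theta} gives $\langle Nm,\mu\rangle_\alpha=\langle m,N\mu\rangle_\alpha$, which is (b). Taking residues at $s=0$ in \eqref{eq:canvar} gives
\[
\langle m,\can\mu\rangle_0=\langle\Var m,\mu\rangle_{-1},\qquad
\langle\can m,\mu\rangle_0=\langle m,\Var\mu\rangle_{-1},
\]
which is (c). The kernels are symmetric in $t$ and $\ov t$, so $c_{\ov X}(C_X\cM)$ is the morphism
\[
c':\gr^V_\alpha\cM\longrightarrow C_{\ov Z}\gr^V_\alpha C_X\cM,\qquad m\longmapsto\langle m,\cdot\,\rangle_\alpha.
\]
Its transpose $C_Z(c')$ is $c_X(\cM)$, which is (a).

Let us show that $c'$ is injective. Take $m$ and $\mu$ as in Proposition \ref{prop:pole}, and let $d\geq1$ be the order of the pole. By (V2), there is a polynomial $r$, all of whose roots are $>\alpha$, such that $r(\ov\theta)\mu\in V_\alpha C_X\cM$. Put $\mu'=(\ov\theta-\alpha)^{d-1}r(\ov\theta)\mu$. By \eqref{eq:theta}, $K_{\mu'(m)}$ has a simple pole at $\alpha$, and so does $J_{\mu'(m)}$ if $\alpha\neq0$. Hence $\langle m,\mu'\rangle_\alpha\neq0$, and $c'$ is injective.

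Since $C_Z$ is exact, $c_X(\cM)=C_Z(c')$ is surjective. The argument used for $c'$, applied to the module $C_X\cM$ on $\ov X$, shows that $c_X(\cM)$ is injective.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pole}}\label{subsec:proof}

\subsubsection*{First step: $m\neq0$ and $tm=0$}
In this case $\alpha=0$. By Theorem \ref{th:K}, there is $\mu$ such that $\mu(m)\neq0$. This distribution is killed by $t$, so it is supported on $Z$ and is killed by a power of $\ov t$. After multiplying $\mu$ by a suitable power of $\ov t$, we may assume that $\mu(m)$ is nonzero and is killed by both $t$ and $\ov t$. Then $\mu(m)=v\otimes\delta$, where $v$ is a nonzero germ of $\Db_Z$ and $\delta\,d\sigma$ is the unit mass at $t=0$. Hence $K_{\mu(m)}(s)=-v/s$.

\subsubsection*{Second step: $\alpha<0$}
We use the modules $\cL\subset\cP$ of \S\ref{subsec:P}. Let $b$ be a nonzero polynomial of least degree such that $b(\theta)m\in V_{\alpha-1}\cM$. The class of $m$ in $\gr^V_\alpha\cM$ is nonzero, and is killed both by $b(\theta)$ and by a power of $\theta-\alpha$. So $b(s)=(\alpha-s)q(s)$ for some polynomial $q$.

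Put $\ell=(q(\theta)m)e$, and recall that $t\cL=(V_{\alpha-1}\cM)e$. By minimality of $b$, we have $\ell\notin t\cL$. By \eqref{eq:twist}, we have $t\partial_t\ell=t\ell'$ for some $\ell'\in\cL$. Thus the germ
\[
n=\partial_t\ell-\ell'\in\cP
\]
is killed by $t$, and it is nonzero by Lemma \ref{lem:P}(1). The first step, applied to $\cP$, gives $\nu\in C_X\cP$ such that $K_{\nu(n)}$ has a pole at $0$. As $\ell'\in V_{<0}\cP$, Lemma \ref{lem:poles} shows that $K_{\nu(\ell')}$ has no pole there. It follows from \eqref{eq:canvar} that
\begin{equation}\label{eq:pole}
J_{\ov t\nu(\ell)}\text{ has a pole at }-1.
\end{equation}

It remains to return from $\cP$ to $\cM$. By localization, $\nu$ induces a morphism $\cM[t^{-1}]e\to\Dbm_X$. By Leibniz's rule, the map
\[
\wt\mu:\cM\longrightarrow\Dbm_X,\qquad m'\longmapsto|t|^{-2(\alpha+1)}\,\ov t\,\nu(m'e),
\]
is $\cD_X$-linear. By \eqref{eq:loc}, $\ov t^k\wt\mu$ lifts to $C_X\cM$ for some $k\in\NN$. Hence
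\[
\partial_{\ov t}^k\,\ov t^k\wt\mu=\prod_{j=0}^{k-1}(j-\ov\theta)\,\wt\mu
\]
also has a lift $\mu\in C_X\cM$. Formulas \eqref{eq:theta} and \eqref{eq:shift} now give
\[
s\,q(s)\,K_{\mu(m)}(s)\equiv\Bigl(\prod_{j=0}^{k-1}(j-s)\Bigr)J_{\ov t\nu(\ell)}(s-\alpha-1).
\]
The product does not vanish at $\alpha<0$, so the right-hand side has a pole at $\alpha$ by \eqref{eq:pole}. Therefore $K_{\mu(m)}$ has one too.

\subsubsection*{Third step: $\alpha=0$}
Suppose that $tm\notin V_{<-1}\cM$. The second step gives $\mu$ such that $J_{t\mu(m)}\equiv sK_{\mu(tm)}$ has a pole at $-1$. By \eqref{eq:canvar}, the germ $-\partial_{\ov t}\mu$ has the required property.

Otherwise, (V3) gives $m'\in V_{<0}\cM$ such that $tm=tm'$. The germ $m-m'$ is nonzero and is killed by $t$, so the first step gives $\mu$ such that $K_{\mu(m-m')}$ has a pole at $0$. By Lemma \ref{lem:poles}, $K_{\mu(m')}$ has no pole at $0$. Hence $K_{\mu(m)}$ has one.\hfill\qed

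\begin{remark}[Holonomic modules]
Regularity was needed only in order to apply Theorem \ref{th:K}. That theorem is now known for all holonomic modules (\cite[\S4.4]{Mochizuki11}, \cite[\S12.6]{Sabbah13}; see also \cite[\S2]{MFS}). With the word ``regular'' deleted, the same proof therefore gives the holonomic case of Theorem \ref{th:main}, an extension foreseen in \cite[\S1.2]{Sabbah02}.
\end{remark}

\section{Relation with earlier results}\label{sec:earlier}

\subsection{The pairings defined by asymptotic expansions}
In \cite[\S4]{Sabbah02}, Sabbah also describes his isomorphisms by a coefficient of an asymptotic expansion. We check that this coefficient is $2i\pi$ times \eqref{eq:pairing}. Theorem \ref{th:main} thus also proves that the pairings defined by these expansions are nondegenerate.

After evaluation on a test form on $Z$, the question concerns distributions of the single variable $t$. For $p\in\NN$, put
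\[
w_{\alpha,p}=|t|^{-2(\alpha+1)}\frac{(\log|t|^2)^p}{p!}\quad(-1\leq\alpha<0),\qquad
w_{0,p}=-\partial_t\partial_{\ov t}w_{-1,p+1}.
\]
The functional $L_\alpha$ of \cite[\S4.1]{Sabbah02} is defined on finite sums
\[
w=\sum_pa_pw_{\alpha,p}+\sum_jg_jv_j,
\]
in which $a_p\in\CC$, the $g_j$ are $C^\infty$, and each $v_j$ satisfies a Bernstein relation in $t$ or in $\ov t$ with roots $<\alpha$. Its value is $L_\alpha(w)=2i\pi a_0$.

For any $k$, Taylor's formula writes $g_j$ as a polynomial in $t,\ov t$ plus $t^kg'+\ov t^kg''$, with $g',g''$ of class $C^\infty$. The polynomial part gives no pole at $\alpha$, by Lemma \ref{lem:poles}. Neither does the remainder if $k$ is large, since $v_j$ has finite order. On the other hand, a computation in polar coordinates gives the first formula below, and \eqref{eq:canvar} then gives the second:
\[
J_{w_{\alpha,p}}(s)\equiv\frac{(-1)^p}{(s-\alpha)^{p+1}}\quad(\alpha<0),\qquad
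K_{w_{0,p}}(s)\equiv J_{w_{-1,p}}(s-1)\equiv\frac{(-1)^p}{s^{p+1}}.
\]
In all cases the residue in \eqref{eq:pairing} is $a_0$, as claimed.

\subsection{Relation with the proofs of C.~Sabbah and T.~Mochizuki}
The proof in \cite{Sabbah02} starts from a previously established theorem, that $C_X$ exchanges localization and dual localization. From it one deduces that $C_X$ exchanges the two inverse images to $Z$. Nearby cycles are then written as an inductive limit and as a projective limit of such inverse images, using twists by Jordan blocks of growing size. Vanishing cycles are handled by systems of complexes. Mochizuki \cite{Mochizuki15} treats holonomic modules along similar lines, by means of Beilinson's functors. We keep from these proofs the idea of twisting by a power of $t$ and extending across $Z$ so as to reach a module supported on $Z$. Here, however, we only have to find one pole for one germ. A twist of rank one is enough for that, and we never need to identify $C_X\cP$.

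The residue formula for $\alpha<0$ appears in \cite[\S4.1]{Sabbah02} and goes back to D.~Barlet and H.-M.~Maire \cite{B-M87}. Its nondegeneracy is obtained in \cite{Sabbah02} by comparison with the limit construction. For $\alpha=0$, the residue formulas of \cite[\S4.1]{Sabbah02} and \cite[\S3.6]{Sabbah05} pass through a Fourier transform in $t$; see also \cite[Chap.~7 and 12]{MHM}. The kernel $(|t|^{2s}-1)/s$ replaces that transform. We do not know of an earlier use of it for this purpose.

Lastly, D.~Davis, A.~L\H{o}rincz and R.~Yang \cite{DLY} characterize the $V$-filtration on the graph embedding of $\mathcal{O}[1/f]$ by the poles of Archimedean zeta functions, which is a statement of the same kind as Proposition \ref{prop:pole}. They deduce it from the nondegeneracy of the pairing on nearby cycles. Our argument runs in the opposite direction.

\end{document}
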